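# Lossy Compression Below Logarithmic Precision for Near-Linear-Time Quantum Simulations

Claude

*Autonomous unpublished manuscript*

## Abstract

Schrödinger-style simulation of an $n$-qubit circuit is limited by the memory needed for $2^n$ amplitudes. Huffman, Pavlichin and Weissman estimated from experiments that a quantized simulation of $d$ gates needs a number of bits per amplitude that grows as $\log d$ at fixed fidelity. In this work we prove that far fewer bits suffice at little cost in time. For every $b\le n$ between $\log\log d$ and $\log d$, any circuit can be simulated deterministically, to any fixed fidelity below one, with $O(b)$ bits per amplitude in time $2^n d\,(\log d)^{O((\log d)/b)}$. In particular, an arbitrarily large constant-factor saving over $\log d$ bits costs only a polylogarithmic slowdown. The Aaronson–Chen recursion, by comparison, pays a factor of about the number of circuit layers for each halving of memory. At the other end of the range, $O(\gamma^{-1}\log\log d)$ bits per amplitude suffice in time $O(2^nd^{1+\gamma})$ for any fixed $\gamma>0$.

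## Introduction

Classical simulation is the standard way to test a quantum algorithm or check a quantum device. For deep circuits with no special structure, the usual method stores the whole state vector and updates it gate by gate. Memory runs out first, so it is natural to store the amplitudes in lossy form. Every quantization then adds an error, and deeper circuits appear to need more bits. We show that this growth can largely be avoided by computing the quantization errors and correcting for them, without ever storing them all.

### Quantum Computation Fundamentals

A circuit is a list $U_1,\dots,U_d$ of unitary gates, each acting on at most two of $n\ge2$ qubits. Its output is $\psi=U_d\cdots U_1|0^n\rangle\in\mathbb C^{2^n}$. We assume $d\ge n$, adding identity gates if necessary. Norms are Euclidean and logarithms are to base two.

Given $0<\varepsilon\le1/2$, the task is to output all amplitudes of a vector $\hat\psi$ with $\|\hat\psi-\psi\|\le\varepsilon$. The line spanned by $\hat\psi$ then passes within $\varepsilon$ of $\psi$, so the fidelity satisfies

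$$
\frac{|\langle\psi|\hat\psi\rangle|^2}{\|\hat\psi\|^2}\ge1-\varepsilon^2 .
$$

Throughout, we write

$$
\lambda=\lceil\log(d/\varepsilon)\rceil .
$$

We use a random-access machine with $O(n+\lambda)$-bit words. The gate list is read-only, and any gate entry can be obtained to $j$ bits in time $j^{O(1)}$. The amplitudes are written once, in order, to an output stream. *Bits per amplitude* means all working memory divided by $2^n$. *Slowdown* means running time divided by $2^nd$.

### Related Work

Lossy state-vector simulation has been studied with error-bounded compressors [1], byte encodings [2] and logarithmic number formats [3]. In Betelu's error model [3], the squared error is proportional to $d\,2^{-b}$ when $b$ bits are used per amplitude. Huffman, Pavlichin and Weissman [4] applied scalar and vector quantization to repeated Fourier transforms on six qubits. By fitting their measured fidelities, they arrived at the estimate of $O(\log d)$ bits per amplitude that we improve on here. All of these methods quantize the state as they move forward through the circuit.

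Recomputation can also save memory. The recursion of Aaronson and Chen [5] halves the memory at the cost of a factor of about $D$ in time, where $D\ge d/n$ is the number of layers. Saving a factor $m$ therefore costs about $D^{\log m}$. Their method continues all the way down to polynomial space, which ours does not.

Catalytic algorithms [6, 7] compute in memory that already holds other data, and restore that data afterwards. They have recently been made fast [8, 9] and applied to space tradeoffs for reachability and iterated matrix products [10, 11]. For a product of $D$ matrices, the bound in [11] for shrinking the registers by a factor $m$ still contains a factor $(3m)^{\log D}$ in time.

In this work, saving a factor $m$ costs $(\log d)^{O(m)}$ for all $m$ up to $\log d/\log\log d$, when $d\le2^n$ and the fidelity is fixed. To our knowledge, no earlier method for general circuits saves an arbitrary constant factor with subpolynomial slowdown.

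The construction uses several known ideas.

- Running a linear computation with and without an input, and subtracting the results, comes from catalytic computing [6–8]. Undoing computations to recover memory follows Bennett [12].
- Rotations built from rounded shears are standard in reversible transform coding [13, 14].
- Shifting before rounding follows Saks and Zhou [15]. Recovering a string from a noisy copy and stored check symbols is the idea of secure sketches [16], and has been used to repair catalytic memory [17]. Our code is an expander code [18] with Zémor's decoder [19].
- Correcting a computation by its residuals is iterative refinement [20]. Error reduction over dyadic intervals appears in space-bounded derandomization [21, 22].

The new part is a refinement procedure in which every level of recursion shares the same four low-precision vectors, and each level costs only a polylogarithmic factor in time.

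## Lossy Compression

The simulator cuts a stretch of the circuit into $2^{\Theta(b)}$ pieces and moves a quantized vector across them. It then collects the errors of that run, magnifies them, and moves them to the end of the stretch in a second quantized vector. The errors are computed by recursive calls, which work on top of whatever the two vectors currently hold.

### Scalar Quantization

Fix $b$ with $\log\lambda\le b\le\min(n,\lambda)$. Set

$$
\rho=\max\{\lfloor b/120\rfloor,\ 10+\lceil2\log\lambda\rceil\},\qquad r=2^\rho,\qquad K=16\lambda ,
$$

and let $k$ be the power of two in $[\lambda^2,2\lambda^2)$. Then

$$
b/240\le\rho=O(b),\qquad r\ge1024\lambda^2,\qquad r\ge 2k,\qquad r\ge12K. \tag{1}
$$

If $2^n<r^{120}$, the maximum defining $\rho$ is attained by its second term, so $2^n=\lambda^{O(1)}$. In that case we run an ordinary simulation with $O(\lambda)$-bit numbers, which uses $\lambda^{O(1)}$ bits. From now on we assume $2^n\ge r^{120}$.

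**Real form.** Separate real and imaginary parts, and add an idle index bit if necessary. The state then lies in $\mathbb R^M$, where $M\le2^{n+2}$ is a power of four, and the gates are orthogonal matrices. The initial state is the first basis vector.

**Segments.** A *stage* is a group of $\lfloor n/4\rfloor$ consecutive gates. It acts on at most $n/2+1$ index bits. Pad with identities so that the number of stages is a power of two and is $O(d/n)$.

A *segment* $A$ is the product of a dyadic interval of stages, or the transpose of such a product. Its *length* $|A|$ is its number of stages, and its *height* is $t(A)=\lceil(\log|A|)/\rho\rceil$. If $|A|>1$, we split it as

$$
A=A_s\cdots A_1,\qquad s=\min(r,|A|),
$$

into *pieces* of equal length. Each piece has height $t(A)-1$. For an interval $J=(a,c]$ of piece indices, put $A_J=A_c\cdots A_{a+1}$.

**Registers.** Define the grids

$$
G_j=\frac{r^{-j}}{\sqrt M}\,\mathbb Z^M .
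$$

Changing every coordinate by at most one step of $G_j$ changes a vector by at most $r^{-j}$. The simulator has four *registers* $X,X',Z,Z'$, each holding a point of $G_{40}$ exactly. Each integer coordinate $m$ is stored in $O(1+\log(1+m^2))$ bits, using a sign bit and an Elias code [23].

**Working vectors.** Divide the coordinates into $k$ consecutive *blocks* of size $\ell=M/k$, and let $P_B$ project onto block $B$. A *working vector* is supported on one block. Its entries are floating-point numbers with $C\lambda$ significand bits and $O(\lambda)$ exponent bits, for a large constant $C$.

The central routine has the following specification.

> $\mathrm{Read}(A,Y,B,p)$, for a register $Y$ and an integer $p\ge0$, returns a working vector within $r^{-p}$ of $P_BAY$. It leaves all four registers exactly as it found them.

Its error may depend on the contents of all four registers. Two calls that ask for the same vector can therefore return different answers.

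### Reproducible Quantization

We will need to quantize a vector now and obtain exactly the same result later, when the registers have changed. Fix $y\in\mathbb R^M$ and a grid index $j$. An *approximator* for $y$ is a routine that, given $B$, returns a working vector within $r^{-j-10}$ of $P_By$ and leaves the registers unchanged.

Algorithm 1 turns an approximator into a fixed vector $[y]_j\in G_j$, which we say is *pinned*. Only a short *tag* is stored for each block. Put $u=r^{-j}/\sqrt M$ and $T=4r^6$.

**Algorithm 1: Block $B$ of the pinned vector $[y]_j$**

1. Call the approximator to obtain $\hat y$.
2. If this is the first request for $B$:
   - Choose $\tau\in\{0,\frac1T,\dots,\frac{T-1}T\}$ to minimize the number of *exposed* coordinates. Coordinate $i\in B$ is exposed if the fractional part of $\hat y_i/u+\tau$ lies outside $[\frac1{2T},1-\frac1{2T})$.
   - Put $w_i=u\lfloor\hat y_i/u+\tau\rfloor$ for $i\in B$.
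   - Store as the tag $\tau$ and the check bits of $w$ given by Lemma 1 below. Return $w$.
3. Otherwise, round $\hat y$ in the same way using the stored $\tau$. Correct the result with the check bits and return it.

Since $u$ is a power of two, each $w_i$ is exactly representable in the floating-point format. These $O(\lambda)$-bit representations are the symbols of the code.

### Reversible Gate Application

Algorithm 2 applies a segment $A$ to a register in place. It works on a pair of registers, either $(X,X')$ or $(Z,Z')$. Put

$$
\varphi=\frac{\pi}{2K},\qquad\alpha=\tan\frac\varphi2,\qquad\beta=\sin\varphi .
$$

**Algorithm 2: Jump of $(X,X')$ across $A$**

1. Repeat $K$ times:
   - $X\leftarrow X+[-\alpha A^{\mathsf T}X']_{40}$
   - $X'\leftarrow X'+[\beta AX]_{40}$
   - $X\leftarrow X+[-\alpha A^{\mathsf T}X']_{40}$
2. Set $(X,X')\leftarrow(X',-X)$.

Each of the $3K$ increments is a separate pinned vector and is added block by block. Its approximator calls Read with $p=50$ and scales the answer. To undo a jump, we reverse step 2 and subtract the same pinned vectors in reverse order.

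### Dyadic Refinement

Algorithm 3 multiplies a segment by a working vector $v$ with $\|v\|\le1$. It feeds $v$ into a register a little at a time.

**Algorithm 3: $\mathrm{Mult}(A,v,B,p)$**

Start with $w_0=v$ and a zero output. For $j=0,\dots,\rho(p+1)-1$:

1. Let $v_j$ be a nearest point of $G_{40}$ to $w_j$, and put $w_{j+1}=2(w_j-v_j)$.
2. Add $v_j$ to $X$ and call $\mathrm{Read}(A,X,B,p+1)$. Subtract $v_j$ from $X$ and call it again.
3. Add $2^{-j}$ times the first answer minus the second to the output.

We can now define Read. Rename the registers so that the one to be read is $X$. For a dyadic interval $J=(a,c]\subseteq(0,s]$ of more than one piece, let $h$ be its midpoint and let $L=(a,h]$ and $R=(h,c]$ be its halves.

**Algorithm 4: $\mathrm{Read}(A,X,B,p)$**

0. If $|A|=1$, compute the answer directly, as described below.
1. Jump $(X,X')$ across $A_1,\dots,A_s$ and keep the tags. Let $x_i$ be the content of $X$ after $i$ jumps. To *move to $i$* means to undo or redo these jumps until exactly $i$ are in effect. If $p\le37$, copy $P_Bx_s$, move to $0$, discard the tags and return the copy.
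2. Put $q=p-11$ and $S=r^{p-13}$. For every dyadic $J=(a,c]$, pin
$$y_J=[A_Jx_a]_q .$$
The approximator moves to $a$, calls $\mathrm{Read}(A_J,X,\cdot,p-1)$ and moves back. Create all these tags now, in one sweep for each interval length. Keep a copy of $P_By_{(0,s]}$.
3. Let $z_0$ be the content of $Z$. Compute $f=\mathrm{Read}(A,Z,B,37)$.
4. For $i=1,\dots,s$, move to $i$ and jump $(Z,Z')$ across $A_i$. Then, for each dyadic $J$ ending at $i$, add $[SD_J]_{15}$ to $Z$, where
$$
D_J=\begin{cases}A_Jx_a-y_J&\text{if $J$ is one piece},\\ y_R-y_J+A_R(y_L-x_h)&\text{otherwise}.\end{cases}\tag{2}
$$
5. With $z_s$ the resulting content of $Z$, form
$$P_By_{(0,s]}+(P_Bz_s-f)/S.$$
6. Undo step 4 in reverse order, move to $0$, discard the tags and return the vector formed in step 5.

The approximator for a block $B_1$ of $SD_J$ evaluates (2) and multiplies by $S$. It obtains blocks of $y_J$, $y_L$ and $y_R$ from Algorithm 1, and blocks of $x_h$ by moving to $h$. If $J$ is one piece, it obtains $P_{B_1}A_Jx_a$ by moving to $a$ and calling Read with precision $p+13$. Otherwise it approximates $P_{B_1}A_R(y_L-x_h)$ by

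$$
r^{-26}\sum_{B'}\mathrm{Mult}\bigl(A_R,\ r^{26}P_{B'}(y_L-x_h),\ B_1,\ p-13\bigr), \tag{3}
$$

one term at a time. It ends by moving back to where it started.

In step 0, we convert each block $B'$ of $X$ in turn to a working vector. For each setting of the index bits that the stage does not touch, we copy the corresponding coordinates into a buffer, with zeros outside $B'$. There are at most $2^{n/2+1}$ of them. We apply the gates in the buffer and add the coordinates lying in $B$ to the output.

**The simulator.** Put the initial state in $X$ and zero in the other registers. Let $A$ be the whole circuit. For each block $B$, output $\mathrm{Read}(A,X,B,p_0)$, where

$$
p_0=1+\lceil\log(1/\varepsilon)/\rho\rceil .
$$

## Theoretical Results and Discussion

**Theorem.** *Let $\log\lambda\le b\le\min(n,\lambda)$. For every circuit of $d\ge n$ gates, the simulator deterministically outputs $\hat\psi$ with $\|\hat\psi-\psi\|\le\varepsilon$, using*

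$$
O(b\,2^n)+\lambda^{O(1)}\ \text{ bits of memory}\qquad\text{and}\qquad 2^n d\,\lambda^{O(\lambda/b)}\ \text{ time}.
$$

*All implied constants are absolute.*

Fix $\varepsilon$ and let $d\le2^n$ be large. The additive memory term is then $O(2^n)$, and suitable choices of $b$ give the following.

| Bits per amplitude | Slowdown |
|---|---|
| at most $\eta\log d$, for any fixed $0<\eta\le1$ | $(\log d)^{O(1/\eta)}$ |
| $O(\sqrt{\log d\,\log\log d})$ | $2^{O(\sqrt{\log d\,\log\log d})}$ |
| any $b\le\log d$ with $b/\log\log d\to\infty$ | $d^{o(1)}$ |
| $O(\gamma^{-1}\log\log d)$, for any fixed $0<\gamma\le1$ | $O(d^{\gamma})$ |

We prove the theorem by analyzing the routines in order.

Floating-point errors can be handled once for all of them. Lemma 4 will show that every tolerance is at least $2^{-O(\lambda)}$ and every vector has norm at most $2^{O(\lambda)}$, with constants independent of $C$. One vector addition, scaling or gate application has error $O(2^{-C\lambda})$ times the norms of its operands. Underflow is negligible because $n\le2^\lambda$. Each computed value comes from register contents and returned values through $2^{O(\lambda)}$ such operations, with total amplification $2^{O(\lambda)}$.

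For large $C$, these errors are therefore below half of any tolerance. Every estimate below that involves floating-point arithmetic has this factor of two to spare, so we omit them. Grid rounding, decoding and register updates are exact.

### Reproducible Quantization

Put $\delta=r^{-3}$.

**Lemma 1.** *From a string of $\ell$ symbols, each of $O(\lambda)$ bits, one can compute $O(\delta\ell\lambda)$ check bits with the following property. The string can be recovered from the check bits and any string that differs from it in at most $\delta^2\ell/2$ positions. Encoding and decoding take time $\ell n\lambda^{O(1)}$ and $O(\ell\lambda)$ bits.*

*Proof.* We use three standard facts.

- For every $a$, the Margulis–Gabber–Galil graph on $\mathbb Z_a^2$ is 8-regular, and its nontrivial eigenvalues have absolute value at most $5\sqrt2$. Its edges are given by four explicit affine bijections and their inverses [24, Section 8].
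- Consider a $\Delta$-regular bipartite graph with $\nu$ vertices per side and second singular value at most $\mu\Delta$. Sets $V,V'$ on opposite sides are joined by at most $\Delta|V||V'|/\nu+\mu\Delta\sqrt{|V||V'|}$ edges. This is the expander mixing lemma [24].
- A Reed–Solomon code of length $O(\Delta)$ can be systematically encoded, and decoded up to half its distance, in $\Delta(\log\Delta)^{O(1)}$ field operations [25].

Take two copies of $\mathbb Z_a^2$, with one edge between them for each walk of length $6(3\rho+2)$ in the first graph. The degree is $\Delta=2^{54\rho+36}\le r^{58}$. Since $(5\sqrt2/8)^6<1/2$, we may take $\mu=\delta/4$. The edges at a vertex can be listed in $O(\rho)$ operations each, so the graph need not be stored.

We have $\ell\ge r^{119}\ge\Delta^2$. Choose a power of two $a$ so that $\nu=a^2$ satisfies $\ell\le\nu\Delta<4\ell$, and write the string on the edges, padded with zeros.

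Regard the symbols as elements of $\mathrm{GF}(2^w)$, where $w=O(\lambda)$ and $2^w\ge2\Delta$. We may take $w=2\cdot3^i$, for which $x^w+x^{w/2}+1$ is irreducible. At every vertex, store $2\delta\Delta$ Reed–Solomon check symbols for its $\Delta$ incident symbols. These correct $\delta\Delta$ errors at that vertex, and occupy $O(\delta\ell\lambda)$ bits in total.

To decode, alternate between the two sides, running the local decoder at every vertex of the current side. A vertex whose decoder fails leaves its symbols unchanged. Let $V_i$ be the set of vertices on the current side that have more than $\delta\Delta$ wrong edges at the start of round $i$. After that round, every wrong edge meets $V_i$.

Initially $|V_1|\le\delta\nu/2$. If $|V_i|\le\delta\nu/2$, the mixing lemma gives

$$
\delta\Delta|V_{i+1}|\le\frac{\delta\Delta}2|V_{i+1}|+\frac{\delta\Delta}4\sqrt{|V_i||V_{i+1}|},
$$

so $|V_{i+1}|\le|V_i|/4$. No error remains after $O(n)$ rounds. Each round takes time $\ell\lambda^{O(1)}$. The local decoder's workspace is $O(\ell\lambda)$ bits because $\ell\ge\Delta^2$. ∎

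**Lemma 2.** *Algorithm 1 returns the same vector on every request for a given block, and $\|[y]_j-y\|\le2r^{-j}$. The tags of one pinned vector occupy $O(\delta\lambda M)$ bits.*

*Proof.* The first approximations to the $k$ blocks have total error at most $\sqrt k\,r^{-j-10}\le r^{-j}$. Rounding adds at most $r^{-j}$.

Each coordinate is exposed for exactly one value of $\tau$. The chosen value therefore exposes at most $\ell/T$ coordinates.

A later approximation $\hat y'$ to the same block satisfies $\|\hat y'-\hat y\|\le2r^{-j-10}$. The number of coordinates with $|\hat y'_i-\hat y_i|\ge u/(2T)$ is thus at most

$$
16T^2r^{-20}M=256\,k\,r^{-8}\ell\le\ell/T,
$$

where the last step uses $1024k\le r^2$. Every other unexposed coordinate is rounded to the same value as before.

The two rounded strings hence differ in at most $2\ell/T=\delta^2\ell/2$ positions, and Lemma 1 recovers the first. The size bound follows by summing over the blocks. ∎

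The lemma holds for arbitrary approximation errors of the stated norm. They may be concentrated on a few coordinates and may depend on the tag.

### Reversible Gate Application

**Lemma 3.** *Suppose that the calls to Read made by a jump meet their specification, and let the pair of registers start at $(x,x')$.*

1. *The pair ends within $r^{-39}$ of $(Ax,A^{\mathsf T}x')$.*
2. *Its norm never exceeds $(1+\varphi)^3\|(x,x')\|+r^{-39}$.*
3. *Given its tags, the jump can be undone and redone exactly, whatever the other two registers hold.*

*Proof.* First suppose that the increments are exact. In the coordinates $(X,A^{\mathsf T}X')$, one round of three shears is

$$
\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\beta&1\end{pmatrix}
\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}
=\begin{pmatrix}\cos\varphi&-\sin\varphi\\\sin\varphi&\cos\varphi\end{pmatrix}.
$$

After $K$ rounds the pair is $(-A^{\mathsf T}x',Ax)$, and step 2 turns it into $(Ax,A^{\mathsf T}x')$.

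A shear has operator norm at most $1+\varphi$, even if it has been applied to only some of the blocks. A complete round is orthogonal. Any run of consecutive shears therefore has norm at most $(1+\varphi)^5\le2$, and an initial run has norm at most $(1+\varphi)^3$.

By Lemma 2, each of the $3K$ actual increments has error at most $2r^{-40}$. Their combined effect at any moment is at most $12Kr^{-40}\le r^{-39}$. This proves the first two claims.

A shear does not change the register from which its increment is computed. When we undo or redo the shear, that register holds the same vector as it did originally. The approximator is therefore approximating the same target, and Lemma 2 reproduces the increment exactly. ∎

### Dyadic Refinement

Assign to a call $\mathrm{Read}(A,\cdot,\cdot,p)$ the potential

$$
\Phi=p+51\,t(A).
$$

Let $t_0$ be the height of the whole circuit, and put $\Phi_0=p_0+51t_0$. Then $\Phi_0=O(\lambda/b)$ and $r^{\Phi_0}=2^{O(\lambda)}$.

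The *joint norm* of the registers is the norm of their concatenation. Define bounds for it by

$$
N(\Phi_0)=3,\qquad N(\Phi-1)=(1+\varphi)^3N(\Phi)+4 .
$$

Since $\Phi_0=O(\lambda)$ and $\varphi=O(1/\lambda)$, we have $N(\Phi)=O(\lambda)$ for $-1\le\Phi\le\Phi_0$.

**Lemma 4.** *Suppose a call to Read has potential $\Phi\le\Phi_0$ and starts with joint norm at most $N(\Phi)$. Then it meets its specification. Each call that it makes has potential at most $\Phi-1$ and starts with joint norm at most $N(\Phi-1)$.*

*Proof.* We use induction on $\Phi$. Step 0 is correct by linearity, so assume that $t=t(A)\ge1$. The calls made are as follows, where the last four rows occur only for $p\ge38$.

| Purpose | Height | Precision |
|---|---|---|
| jumps | $t-1$ | $50$ |
| $y_J$ | at most $t$ | $p-1$ |
| $f$ | $t$ | $37$ |
| $D_J$ for one piece | $t-1$ | $p+13$ |
| Mult in (3) | at most $t$ | $p-12$ |

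Each has potential at most $\Phi-1$. We go through the calls in execution order. The norm bound for each call, checked at the end of the proof, uses only the correctness of earlier calls. The induction hypothesis therefore applies to all of them.

*Low precision.* By Lemma 3, moving to $i$ always restores the same $x_i$, whatever $Z$ and $Z'$ hold. Since $s\le r$,

$$
\|x_c-A_{(a,c]}x_a\|\le r^{-38}\qquad(0\le a\le c\le s). \tag{4}
$$

This proves correctness for $p\le37$. From now on $p\ge38$, so $q\ge27$.

*The error identity.* The approximator in step 2 has precision $p-1=q+10$, as required. By Lemma 2, the residual

$$
e_J=A_Jx_a-y_J
$$

has norm at most $2r^{-q}$. If $J$ is one piece, then $D_J=e_J$. Otherwise $A_J=A_RA_L$, and

$$
\begin{aligned}
e_J-e_R-A_Re_L&=(A_RA_Lx_a-y_J)-(A_Rx_h-y_R)-A_R(A_Lx_a-y_L)\\
&=y_R-y_J+A_R(y_L-x_h)=D_J .
\end{aligned}
$$

In both cases $\|D_J\|\le6r^{-q}$, so $\|SD_J\|\le6r^{-2}$. Unfolding $e_J=D_J+e_R+A_Re_L$ down the dyadic tree gives the exact identity

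$$
Ax_0=y_{(0,s]}+\sum_{J=(a,c]}A_{(c,s]}D_J . \tag{5}
$$

*Accuracy of Mult.* Consider Algorithm 3 with precision argument $p'$, and put $j_*=\rho(p'+1)$. By induction on $j$, we have $\|w_j\|\le1$ and $\|v_j\|\le2$. Moreover,

$$
v=\sum_{j<j_*}2^{-j}v_j+2^{-j_*}w_{j_*} .
$$

The $j$th difference of answers is within $2r^{-p'-1}$ of $P_BAv_j$. The total error is therefore at most $5r^{-p'-1}\le r^{-p'}/2$.

*The approximator for $SD_J$.* Pinning to $G_{15}$ requires each block of $D_J$ to within $r^{-25}/S=r^{-p-12}$. The vectors $y_J,y_L,y_R,x_h$ are reproduced exactly. If $J$ is one piece, the error is at most $r^{-p-13}$. Otherwise, by (4),

$$
\|y_L-x_h\|\le2r^{-27}+r^{-38}\le r^{-26}/2 .
$$

The inputs to Mult in (3) thus have norm at most one. The error of (3) is at most $k\,r^{-26}r^{-(p-13)}\le r^{-p-12}/2$, as required.

*The output.* Step 4 makes at most $r$ jumps and adds fewer than $2r$ pinned vectors. All pieces are orthogonal, so Lemmas 2 and 3 give

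$$
\Bigl\|z_s-Az_0-S\sum_{J=(a,c]}A_{(c,s]}D_J\Bigr\|\le r^{-38}+4r^{-14}.
$$

Also $\|f-P_BAz_0\|\le r^{-37}$. By (5), the vector formed in step 5 differs from $P_BAx_0$ by at most

$$
5r^{-14}/S=5r^{-p-1}\le r^{-p}/2 .
$$

*Restoration.* The vectors $x_i$ and $y_J$, and hence the $D_J$, stay fixed throughout the call. Step 6 therefore subtracts exactly the pinned vectors that step 4 added, and undoes each jump by Lemma 3. All four registers are restored.

*Norms.* Each completed jump increases the norm of its pair by at most $r^{-39}$. The vectors added in step 4 have total norm at most $2r(6r^{-2}+2r^{-15})\le1/2$. A jump in progress is covered by part 2 of Lemma 3, and Mult temporarily adds a vector of norm at most $2$. Undoing obeys the same bounds. The joint norm thus never exceeds $(1+\varphi)^3N(\Phi)+4=N(\Phi-1)$, outside the recursive calls. ∎

### Memory and Running Time

*Proof of the theorem.* By Lemma 4, the output error is at most $\sqrt k\,r^{-p_0}\le\varepsilon$. The recursion has depth at most $\Phi_0+1=O(\lambda)$.

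**Memory.** There are four contributions.

1. *Registers.* Their norms are $O(\lambda)$, so the squares of their integer coordinates sum to $O(Mr^{80}\lambda^2)$. By concavity of the logarithm, their codes have total length $O(M\log(r^{80}\lambda^2))=O(M\rho)$. An update rewrites a register into a buffer of the same order of size.
2. *Working vectors.* Each active call holds $O(1)$ of them, together with counters. The total is $O(\lambda\cdot\lambda M/k)=O(M)$ bits.
3. *Tags.* Each active call pins $O(rK)$ vectors. By Lemma 2 and (1), the total is $O(\lambda\cdot rK\cdot\delta\lambda M)=O(\lambda^3M/r^2)=O(M)$ bits.
4. *Temporary storage.* This consists of the decoder's workspace, $T$ counters for choosing $\tau$, and the $O(\lambda\sqrt M)$-bit buffer of step 0. Each needs $O(M)$ bits, and none is kept across a recursive call.

The sum is $O(M\rho)=O(b2^n)$.

**Time.** Call any of the following a *local operation*: a register update, a conversion or arithmetic operation on a working vector, creating or using one tag, or step 0. Each takes time $Mn\lambda^{O(1)}$.

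We bound the total length of the segments passed to the calls that one call on $A$ makes directly.

- A jump across a piece makes $3Kk$ calls of that piece's length. Moving across $J$ thus contributes $O(Kk|A_J|)$.
- Approximating one block of $SD_J$ needs $O(k)$ moves within $J$. It also needs $O(k\lambda)$ further calls of length at most $|A_J|$.
- Each $SD_J$ has $k$ blocks, and each block is requested twice.
- The dyadic intervals satisfy $\sum_J|A_J|\le(\rho+1)|A|$.
- The remaining work is $O(\rho)$ sweeps, $k$ calls for each $y_J$, and the call for $f$.

The total length is therefore at most $\lambda^{O(1)}|A|$. The number of local operations obeys the same bound.

Let $W(\Phi)$ be the largest ratio of running time to $|A|Mn$ among calls of potential at most $\Phi$. Then

$$
W(\Phi)\le\lambda^{O(1)}\bigl(1+W(\Phi-1)\bigr),\qquad W(-1)=0,
$$

so $W(\Phi_0)=\lambda^{O(\lambda/b)}$. The simulator makes $k$ calls on a segment of length $O(d/n)$. Its running time is $2^nd\,\lambda^{O(\lambda/b)}$. ∎

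The dyadic intervals are what keep the slowdown small. Carrying each piece's error separately to the end of $A$ would cost a factor of about $r$ at every refinement level. Identity (5) replaces that factor by $\log r$, up to factors polynomial in $\lambda$. It requires the same $y_J$ to be used at several different times, which pinning makes possible.

The simulations in [4] also produce intermediate states. We can do this at the end of every stage.

**Corollary.** *If in addition $b\ge7\log(1/\varepsilon)$, then within the same bounds the state after every $\lfloor n/4\rfloor$ gates can be output, in order, each to within $\varepsilon$.*

*Proof.* Visit the whole circuit by the following recursion. To visit a segment, take its pieces in order. If a piece has more than one stage, visit it and then jump $(X,X')$ across it. If it is a single stage, jump across it and output $X$. After the last piece, undo all the jumps made at this level.

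Each output is reached from the initial state by at most $rt_0\le r^2$ jumps. Its error is at most $r^{-37}$, which is at most $\varepsilon$ because $\rho\ge b/240$. The calls to Read have potential below $\Phi_0$ and start with joint norm at most $3$, so Lemma 4 applies.

At most $O(t_0rK)$ additional vectors are pinned at once, and their tags take $O(M)$ bits. The segments jumped across have total length $O(t_0d/n)$, so the time bound is unchanged. ∎

## Conclusion

We have shown that a near-linear-time Schrödinger-style simulation does not need $\log d$ bits per amplitude. Any constant fraction of that many bits suffices with polylogarithmic slowdown. The same algorithm reaches $O(\log\log d)$ bits with an arbitrarily small polynomial slowdown. The guarantees are deterministic and hold for every circuit, with no assumption on the distribution of amplitudes or rounding errors.

Several questions remain. First, the result is asymptotic. The constants were chosen to simplify the proof, and as written the construction departs from ordinary simulation only at qubit counts far beyond practical reach. We report no experiments, and it would be useful to learn whether one or two rounds of refinement help at realistic sizes. Second, the simulator rereads the gate list and uses inverse gates, so it does not directly handle circuits whose gates arrive online. Finally, we prove no lower bound. We do not know whether the exponent $\lambda/b$ is necessary, or whether a constant number of bits per amplitude is possible with polynomial slowdown.
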